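\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sS}{\mathsf S}
\newcommand{\Zs}{{\mathsf Z^\star}}
\newcommand{\Zb}{\bar{\mathsf Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\title{A short proof of the delay-distortion expansion for\\
joint source-channel coding with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostina, Polyanskiy and Verd\'u determined, up to $O(\log k)$, the least average
delay with which $k$ symbols of a general memoryless source can be sent over a
discrete memoryless channel with feedback at a prescribed excess distortion
probability. Their proof rests on the asymptotics of the $(d,\epsilon)$-entropy
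and, through it, on Yang and Zhang's refined large deviations analysis of
distortion balls. This paper gives a short self-contained proof, in which that
analysis is replaced by a count of sign patterns and their cyclic shifts. The
proof requires a third moment of the distortion instead of a twelfth.
\end{abstract}

\section{Introduction}

The capacity $C$ of a discrete memoryless channel (DMC) is the same with and
without feedback \cite{shannon}. Once the decoder may choose when to stop,
however, feedback improves both the error exponent \cite{burnashev} and the
backoff from capacity \cite{ppv,yavas}. Kostina, Polyanskiy and Verd\'u
\cite{kpv} extended the latter analysis to lossy transmission. Their main result
\cite[Theorem 5]{kpv} is that the least average delay at which $k$ i.i.d.\ source
symbols can be reproduced within distortion $d$ with probability $1-\epsilon$
obeys\footnote{Logarithms are natural. Constants in $O(\cdot)$ may depend on the
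source, the distortion measure, the channel, $d$ and $\epsilon$.}
\begin{equation}
C\,\ell^\star(k,d,\epsilon)=(1-\epsilon)kR(d)
-\sqrt{\frac{k\mathcal V(d)}{2\pi}}\,e^{-\frac12Q^{-1}(\epsilon)^2}+O(\log k).
\label{eq:intro}
\end{equation}
Here $R(d)$ is the rate-distortion function, $\mathcal V(d)$ is the
rate-dispersion function, and $Q$ is the standard Gaussian tail.

The derivation in \cite{kpv} quotes the expansions of the $(d,\epsilon)$-entropy
and of a minimal mutual information from \cite{varrate}. The hard step in
\cite{varrate} is a lower bound on the probability that a random reproduction
falls within distortion $d$ of the source block. That bound comes from Yang and
Zhang \cite{yz} and assumes a twelfth moment. The established method is to
restrict the source to a typical set, tilt the reproduction distribution by a
parameter fitted to each source block, apply the Berry--Esseen theorem under the
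tilted law, and control the fitted parameter by a Taylor expansion. Versions of
it need a ninth moment in \cite[Lemma 2]{kv} and a sixth-order condition in
\cite{tasci}. Among recent works on logarithmic terms, \cite{tan} applies the
Yang--Zhang estimate, and \cite{fan} takes such an estimate as a hypothesis and
verifies it for finite alphabets. One-shot codes \cite{sfrl} come within a
logarithm of the minimal mutual information, but that quantity must then still
be evaluated.

We prove \eqref{eq:intro} without any of these results. The proof has three
parts.
\begin{itemize}
\item Two \emph{nonasymptotic bounds} (Section~\ref{sec:codes}) compare the delay
directly with two random variables: from above with $L$, the negative
log-probability of the distortion ball, and from below with $J$, the
$\sfd$-tilted information. No block entropy or minimal mutual information has to
be computed.
\item A \emph{counting argument} (Section~\ref{sec:ball}) shows that $L\ge J$ and
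\begin{equation}
\E{\min\{L-J,\,k\}}\le 2\log k+O(1).
\label{eq:introball}
\end{equation}
It works with the optimal test channel throughout, and uses no fitted tilt,
Taylor expansion or normal approximation.
\item A single application of the \emph{central limit theorem} to the i.i.d.\ sum
$J$ gives both directions of \eqref{eq:intro} (Section~\ref{sec:excess}).
\end{itemize}
Section~\ref{sec:other}, which is not needed for \eqref{eq:intro}, applies the
same tools to the other two distortion criteria of \cite{kpv}.

The contribution lies mainly in the proof of \eqref{eq:introball}, which combines
classical devices. Extracting a fair coin from each summand is the Bernoulli part
method, which goes back to Kolmogorov; see \cite{agkw,sw}. Averaging over
rotations is familiar from Katona's circle method \cite{katona}, and reaching a
target by small steps from Knuth's balanced codes \cite{knuth}. The nonasymptotic
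bounds are streamlined forms of known arguments, credited where they appear.

\section{Nonasymptotic bounds for feedback codes}\label{sec:codes}

In this section $S$ is an arbitrary source, and
$\sfd\colon\mathcal S\times\hat{\mathcal S}\to[0,\infty]$ is a distortion
measure. The channel $P_{Y|X}$ is a DMC with finite alphabets and capacity $C>0$.

\begin{defn}[\!\cite{ppv,kpv}]
A variable-length feedback (VLF) code consists of:
\begin{enumerate}
\item common randomness $U$, independent of $S$;
\item channel inputs $X_n=\mathsf f_n(U,S,Y^{n-1})$, $n\ge1$;
\item a stopping time $\tau$ of the filtration $\sigma(U,Y^n)$, $n\ge0$;
\item a reproduction $\hat S=\mathsf g_\tau(U,Y^\tau)$.
\end{enumerate}
It is a stop-feedback code if no $\mathsf f_n$ depends on $Y^{n-1}$.
\end{defn}

Let $P_X$ achieve capacity, let $P_Y$ be its output distribution, and put
\begin{equation}
\imath(x^n;y^n)\triangleq\sum_{i=1}^n\log\frac{P_{Y|X}(y_i|x_i)}{P_Y(y_i)},
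\qquad a_0\triangleq\max_{x,y}\imath(x;y).
\end{equation}
Recall that $D(P_{Y|X=x}\|P_Y)\le C$ for every input $x$
\cite[Theorem 4.5.1]{gallager}. In particular, $P_Y>0$ once unreachable outputs
are deleted.

The first bound joins the first-match source encoder (e.g.\
\cite{kontoyiannis,varrate}) to the stop-feedback code of \cite{ppv}, with
message-dependent thresholds as in \cite[Theorem 2]{kpv}. The thresholds come
from a fixed power law, which makes an entropy estimate
unnecessary.\footnote{A power law is used for the same purpose in \cite{sfrl}.
Fixed message weights are also suggested in an unprinted note in the arXiv source
file of \cite{kpv}.} Throughout, $U_0$ is uniform on $[0,1]$ and independent of
the source.

\begin{thm}\label{th:ach}
Fix $0<\delta\le1$ and a distribution $P_Z$ on $\hat{\mathcal S}$, and let
\begin{equation}
L\triangleq-\log P_Z(\{z\colon\sfd(S,z)\le d\}).
\label{eq:L}
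\end{equation}
Let $A$ be an event determined by $(S,U_0)$ on which $L<\infty$. There is a
stop-feedback code with $\mathbb P[\sfd(S,\hat S)>d]\le\Prob{A^c}+\delta$ and
\begin{equation}
C\,\E{\tau}\le(1+\delta)\,\E{L1_A}+\log\frac2{\delta^2}+a_0.
\label{eq:ach}
\end{equation}
\end{thm}

\begin{proof}
\textit{Code construction:} The common randomness consists of $U_0$, points
$Z_1,Z_2,\ldots$ drawn from $P_Z$, and infinite codewords
$\mathbf c_1,\mathbf c_2,\ldots$ with entries drawn from $P_X$, all
independently. On $A$, let $W$ be the first $m$ with $\sfd(S,Z_m)\le d$. On
$A^c$, let $W=1$. The encoder sends $\mathbf c_W$. Put
\begin{equation}
\gamma_m=(1+\delta)\log m+\log\frac2{\delta^2},\qquad
\tau_m=\inf\{n\colon\imath(\mathbf c_m^n;Y^n)\ge\gamma_m\}.
\end{equation}
The decoder stops at $\tau=\min_m\tau_m$ and outputs $Z_{\widehat W}$, where
$\widehat W$ is the least minimizing index.

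\textit{Analysis:} Condition on $S,U_0,Z_1,Z_2,\ldots$, which fixes $W$. For
$m\ne W$, the codeword $\mathbf c_m$ is independent of the channel output, so
$\exp\imath(\mathbf c_m^n;Y^n)$ is a nonnegative martingale of mean one. The
maximal inequality gives
\begin{equation}
\Prob{\tau_m<\infty}\le e^{-\gamma_m},\qquad m\ne W.
\label{eq:false}
\end{equation}
Hence $\widehat W\ne W$ has probability at most
$\sum_me^{-\gamma_m}\le\frac{\delta^2}2(1+\frac1\delta)\le\delta$.

The random walk $\imath(\mathbf c_W^n;Y^n)$ has drift $C$ and does not exceed
$\gamma_W+a_0$ up to time $\tau_W$. Wald's identity at time $\min\{\tau_W,n\}$,
with $n\to\infty$, gives $C\,\E{\tau}\le C\,\E{\tau_W}\le\gamma_W+a_0$. Now
remove the conditioning. Given $(S,U_0)$, the index $W$ is geometric with mean
$e^L$ on $A$ and equals $1$ on $A^c$. So $\E{\log W}\le\E{L1_A}$ by Jensen's
inequality, and \eqref{eq:ach} follows.
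\end{proof}

The second bound is Wald's change of measure for sequential tests. It takes the
place of Burnashev's lemmas \cite{burnashev} and of the lower bound on mutual
information in \cite{varrate}.

\begin{thm}\label{th:conv}
Suppose that $\E{\exp\psi(S,z)}\le1$ for every $z\in\hat{\mathcal S}$. Every VLF
code for which $\psi(S,\hat S)$ is integrable satisfies
\begin{equation}
\mathbb E[\psi(S,\hat S)]\le C\,\E{\tau}.
\end{equation}
\end{thm}

\begin{proof}
Assume $\E{\tau}<\infty$. The increments of $\imath(X^n;Y^n)$ are almost surely
bounded and have conditional mean at most $C$ given $(S,U,Y^{n-1})$. By optional
stopping, $\E{\imath(X^\tau;Y^\tau)}\le C\,\E{\tau}$.

Let $\bar{\mathbb P}$ be the law under which $S,U,Y_1,Y_2,\ldots$ are independent
and $Y_i\sim P_Y$. The true law of $(S,U,Y^n)$ has density
$\exp\imath(X^n;Y^n)$ with respect to $\bar{\mathbb P}$. Under $\bar{\mathbb P}$,
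everything the decoder sees is independent of $S$. Therefore
\begin{equation}
\E{e^{\psi(S,\hat S)-\imath(X^\tau;Y^\tau)}}
\le\sum_{n\ge0}\bar{\mathbb E}\left[1\{\tau=n\}\,e^{\psi(S,\mathsf g_n(U,Y^n))}\right]
\le\sum_{n\ge0}\bar{\mathbb P}[\tau=n]\le1,
\label{eq:com}
\end{equation}
and Jensen's inequality gives
$\mathbb E[\psi(S,\hat S)]\le\E{\imath(X^\tau;Y^\tau)}$.
\end{proof}

\section{Asymptotic expansions of the delay-distortion tradeoff}\label{sec:main}

\subsection{Definitions and regularity assumptions}

The source is now a block $S^k$ over an arbitrary alphabet. Let
$\ell^\star(k,d,\epsilon)$ be the infimum of $\E{\tau}$ over VLF codes with
$\mathbb P[\sfd(S^k,\hat S^k)>d]\le\epsilon$, and let
$R(d)\triangleq\inf\{I(\sS;\mathsf Z)\colon\E{\sfd(\sS,\mathsf Z)}\le d\}$.
We assume the following.
\begin{enumerate}[{A}1]
\item The symbols $S_1,S_2,\ldots$ are i.i.d.\ copies of $\sS$.
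\item $\sfd(s^k,z^k)=\frac1k\sum_{i=1}^k\sfd(s_i,z_i)$.
\item $d_{\min}<d<d_{\max}$, where $d_{\min}=\inf\{d'\colon R(d')<\infty\}$ and
$d_{\max}=\inf_z\E{\sfd(\sS,z)}$.
\item Some test channel $P_{\Zs|\sS}$ attains $R(d)$.
\item $\E{\sfd^3(\sS,\Zb)}<\infty$, where $\Zb\sim P_{\Zs}$ is independent of
$\sS$.
\end{enumerate}
These are the assumptions of \cite{kpv}, except that the exponent in A5 is $12$
there.

Let $-\lambda$ be the slope of a supporting line of the convex function $R$ at
$d$ (written $R'(d)$ in \cite{kpv}). The $\sfd$-tilted information \cite{kv}, its
sum over the block, and the rate-dispersion function are
\begin{equation}
\jmath(s)\triangleq-\log\E{e^{\lambda(d-\sfd(s,\Zb))}},\qquad
J\triangleq\sum_{i=1}^k\jmath(S_i),\qquad
\mathcal V(d)\triangleq\mathrm{Var}(\jmath(\sS)).
\end{equation}
We use the standard single-letter optimality conditions \cite{csiszar}, whose
proof is recalled in the Appendix:
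\begin{gather}
R(d)>0,\qquad\lambda>0,\qquad\E{\sfd(\sS,\Zs)}=d,\qquad\E{\jmath(\sS)}=R(d),
\label{eq:means}\\
\frac{dP_{\Zs|\sS=s}}{dP_{\Zs}}(z)=e^{\jmath(s)+\lambda(d-\sfd(s,z))}
\quad\text{for almost every }s,
\label{eq:density}\\
\E{e^{\jmath(\sS)+\lambda(d-\sfd(\sS,z))}}\le1\quad\text{for every }z.
\label{eq:dual}
\end{gather}
Assumption A5 gives two moment bounds. First,
$-\lambda d\le\jmath(s)\le\lambda\,\E{\sfd(s,\Zb)}$ by Jensen's inequality, so
$\E{|\jmath(\sS)|^3}<\infty$. Second, the density \eqref{eq:density} decreases in
$\sfd(s,z)$, so $\E{\sfd^2(\sS,\Zs)}\le\E{\sfd^2(\sS,\Zb)}<\infty$ by Chebyshev's
association inequality.

\subsection{The probability of a distortion ball}\label{sec:ball}

We need the total distortion of the test channel to land just below $kd$ with a
probability that is only polynomially small. For a sum with random signs, this is
a matter of counting.

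\begin{lemma}\label{lem:count}
Let $\beta_1,\ldots,\beta_k\in[0,b]$ have average $\bar\beta>0$, and let
$\sigma_1,\ldots,\sigma_k$ be independent fair signs. If $|t|\le k\bar\beta$,
then
\begin{equation}
\Prob{t-4b\le\sum_{i=1}^k\sigma_i\beta_i\le t}
\ge\frac1{(k+1)^2}\exp\left(-\frac{t^2}{k\bar\beta^2}-4\right).
\end{equation}
\end{lemma}

\begin{proof}
Relabel so that $\beta_1\le\cdots\le\beta_k$, and read indices modulo $k$. Let
$j$ be the largest integer with $\mu\triangleq(2j-k)\bar\beta\le t$. Then
$0\le j\le k$ and $\mu\ge t-2b$.

Take any sign pattern with $j$ plus signs. Its rotations give the sums
$T_r=\sum_i\sigma_i\beta_{i+r}$, whose average over $r$ is $\mu$. Going around
the cycle, we therefore find an $r$ with $T_r\le\mu\le T_{r+1}$. Because the
weights are sorted,
\begin{equation}
T_{r+1}-T_r\le\sum_{i=1}^k|\beta_{i+1}-\beta_i|=2(\beta_k-\beta_1)\le2b,
\end{equation}
so $T_r\in[t-4b,t]$. Each rotation class has at most $k$ members, so at least
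$\frac1k\binom kj$ patterns have their sum in this interval.

The bound on the probability of a type \cite[Theorem 11.1.4]{ct}, together with
$D\le\chi^2$, gives
\begin{equation}
2^{-k}\binom kj\ge\frac{e^{-kD(j/k\,\|\,1/2)}}{k+1}\ge\frac{e^{-(2j-k)^2/k}}{k+1}.
\end{equation}
Finally, $2j-k$ and $t/\bar\beta$ lie in $[-k,k]$ and differ by at most $2$, so
$(2j-k)^2\le t^2/\bar\beta^2+4k$.
\end{proof}

From now on, $L$ is given by \eqref{eq:L} with source $S^k$ and $P_Z=P_{\Zs}^k$,
and $\Delta\triangleq L-J$. The ball may have probability zero, so $\Delta$ may
be infinite.

\begin{lemma}\label{lem:ball}
Under A1--A5, $\Delta\ge0$ and $\E{\min\{\Delta,k\}}\le2\log k+O(1)$.
\end{lemma}

\begin{proof}
Pass each $S_i$ through the test channel twice, independently, and let $\xi_i$
and $\xi_i'$ be the two distortions. By \eqref{eq:density},
\begin{equation}
e^{-\Delta}=\mathbb E\Big[h\Big(\sum_{i=1}^k\xi_i-kd\Big)\,\Big|\,S^k\Big],
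\qquad h(u)\triangleq e^{\lambda u}1\{u\le0\}.
\label{eq:ballid}
\end{equation}
Since $h\le1$, we have $\Delta\ge0$.

\textit{Extracting the signs:} We have $\Prob{\xi_1\ne\xi_1'}>0$. Otherwise the
density \eqref{eq:density}, which is positive almost everywhere by A5, would be
constant in $z$, forcing $R(d)=0$. Fix $b$ with
$\Prob{0<|\xi_1-\xi_1'|\le2b}>0$, and put
\begin{equation}
(\alpha_i,\beta_i)=
\begin{cases}
\left(\frac12(\xi_i+\xi_i'),\ \frac12|\xi_i-\xi_i'|\right),&|\xi_i-\xi_i'|\le2b,\\
(\xi_i,\ 0),&\text{otherwise}.
\end{cases}
\end{equation}
Let $\sigma_i$ be fair signs, independent of each other and of all other
variables. In the first case, $\alpha_i+\sigma_i\beta_i$ is one of $\xi_i,\xi_i'$
chosen by a fair coin. In the second, it is $\xi_i$. As $\xi_i$ and $\xi_i'$ are
exchangeable given $S_i$, the pair $(S_i,\alpha_i+\sigma_i\beta_i)$ has the law
of $(S_i,\xi_i)$. In particular, the i.i.d.\ variables $\alpha_i$ have mean $d$
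and finite variance, and \eqref{eq:ballid} becomes
\begin{equation}
e^{-\Delta}=\mathbb E\Big[h\Big(\sum_{i=1}^k\sigma_i\beta_i-t\Big)\,\Big|\,S^k\Big],
\qquad t\triangleq kd-\sum_{i=1}^k\alpha_i,\qquad\E{t^2}=O(k).
\label{eq:signs}
\end{equation}

\textit{Averaging:} Let $c=\frac12\E{\beta_1}>0$ and
$F=\{\bar\beta\ge c,\ |t|\le ck\}$. Chebyshev's inequality gives
$\Prob{F^c}=O(1/k)$. In \eqref{eq:signs}, average over the signs first. On $F$,
Lemma~\ref{lem:count} applies, and $h\ge e^{-4\lambda b}$ on $[-4b,0]$. Thus
\begin{equation}
e^{-\Delta}\ge\E{1_Fe^{-\Gamma}\,\middle|\,S^k},\qquad
\Gamma\triangleq2\log(k+1)+\frac{t^2}{kc^2}+4+4\lambda b.
\end{equation}
Multiplying by $e^{\min\{\Delta,k\}}$, a function of $S^k$, and taking
expectations yields $\E{1_Fe^{\min\{\Delta,k\}-\Gamma}}\le1$. Since $u\le e^u$,
\begin{equation*}
\E{\min\{\Delta,k\}}\le1+\E{\Gamma}+k\,\Prob{F^c}=2\log k+O(1).\qedhere
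\end{equation*}
\end{proof}

\subsection{Excess distortion probability}\label{sec:excess}

\begin{thm}\label{th:main}
Under A1--A5, for every $0<\epsilon<1$,\footnote{At $\epsilon=1$ the delay and
both displayed terms vanish.}
\begin{equation}
C\,\ell^\star(k,d,\epsilon)=(1-\epsilon)kR(d)
-\sqrt{\frac{k\mathcal V(d)}{2\pi}}\,e^{-\frac12Q^{-1}(\epsilon)^2}+O(\log k).
\label{eq:main}
\end{equation}
Stop-feedback codes attain this expansion.
\end{thm}

\begin{proof}
The mean central limit theorem \cite{goldstein} concerns a sum of i.i.d.\
variables with variance $v>0$ and third absolute central moment $\rho$. It states
that the distribution function of the sum is within $\rho/v$, in
$L^1(\mathbb R)$, of that of the Gaussian with the same mean and variance. This
distance equals the mean absolute difference under the quantile coupling. Using
$U_0$ to split the atoms of $J$, we thus obtain $N\sim\mathcal N(0,1)$,
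determined by $(J,U_0)$, such that
\begin{equation}
\E{|J-G|}=O(1),\qquad G\triangleq kR(d)+\sqrt{k\mathcal V(d)}\,N.
\label{eq:clt}
\end{equation}
If $\mathcal V(d)=0$, take $N=Q^{-1}(U_0)$; then $J=G$. The event
$A_\epsilon\triangleq\{N\le Q^{-1}(\epsilon)\}$ has probability $1-\epsilon$, and
$\E{G1_{A_\epsilon}}$ is exactly the sum of the first two terms on the right of
\eqref{eq:main}.

\textit{Achievability:} By Lemma~\ref{lem:ball} and Markov's inequality,
$p\triangleq\Prob{\Delta>k}=O(\frac{\log k}k)$. For large $k$, apply
Theorem~\ref{th:ach} with
\begin{equation}
\delta=\frac1k,\qquad A=A_{\epsilon-p-\delta}\cap\{\Delta\le k\}.
\end{equation}
The excess distortion probability is at most $\epsilon$. The events $A$ and
$A_\epsilon$ differ on a set of probability $q\le2p+\delta$. Writing
$L=G+(J-G)+\Delta$ and using the Cauchy--Schwarz inequality, we get
\begin{align}
\E{L1_A}&\le\E{G1_{A_\epsilon}}+kR(d)\,q+\sqrt{k\mathcal V(d)\,q}
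+\E{|J-G|}+\E{\min\{\Delta,k\}}\\
&=\E{G1_{A_\epsilon}}+O(\log k).
\end{align}
This bound is $O(k)$, so the factor $1+\delta$ in \eqref{eq:ach} costs $O(1)$.
The remaining terms of \eqref{eq:ach} are $O(\log k)$.

\textit{Converse:} Multiplying \eqref{eq:dual} over the coordinates gives
\begin{equation}
\E{e^{J+\lambda k(d-\sfd(S^k,z^k))}}\le1\quad\text{for every }z^k.
\label{eq:dualk}
\end{equation}
Hence $\psi=J\,1\{\sfd(S^k,z^k)\le d\}-\log2$ is admissible in
Theorem~\ref{th:conv}. Consider a code whose success event
$B=\{\sfd(S^k,\hat S^k)\le d\}$ has probability at least $1-\epsilon$. By
Theorem~\ref{th:conv} and \eqref{eq:clt},
\begin{equation}
C\,\E{\tau}\ge\E{J1_B}-\log2\ge\E{G1_B}-O(1).
\end{equation}
Let $\eta=kR(d)+\sqrt{k\mathcal V(d)}\,Q^{-1}(\epsilon)$, which is positive for
large $k$. Pointwise, $(G-\eta)(1_B-1_{A_\epsilon})\ge0$. Taking expectations and
using $\Prob B\ge\Prob{A_\epsilon}$ gives $\E{G1_B}\ge\E{G1_{A_\epsilon}}$.
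\end{proof}

\subsection{Average and guaranteed distortion}\label{sec:other}

Let $\ell^\star(k,d)$ be the infimum of $\E{\tau}$ over VLF codes with
$\mathbb E[\sfd(S^k,\hat S^k)]\le d$. Let $\ell_t^\star(k,d,0)$ be the infimum
over codes with $\sfd(S^k,\hat S^k)\le d$ almost surely, when $\tau$ is allowed
to be a stopping time of $\sigma(S^k,U,Y^n)$ (codes with termination). The
following by-product recovers \cite[Theorem 4]{kpv} and, under a covering
hypothesis, \cite[Theorem 6]{kpv}. Some such hypothesis is necessary; see
Section~\ref{sec:disc}.

\begin{thm}\label{th:other}
Assume A1--A5.
\begin{enumerate}[(a)]
\item $C\,\ell^\star(k,d)=kR(d)+O(\log k)$.
\item Suppose that a quantizer $\mathsf q$ with countable range satisfies
$\sfd(\sS,\mathsf q(\sS))\le d$ almost surely, and that
$\log P_{\mathsf q(\sS)}(\mathsf q(\sS))$ has a finite second moment. Then
$C\,\ell_t^\star(k,d,0)=kR(d)+O(\log k)$.
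\end{enumerate}
\end{thm}

\begin{proof}
\textit{Achievability:} For $0\le r\le\sqrt k$, shrink the radius of the ball to
$d-r/k$ and redefine $\Delta=L-J-\lambda r$. Then \eqref{eq:ballid} and
\eqref{eq:signs} hold with $kd-r$ in place of $kd$, and $\E{t^2}$ is still
$O(k)$. So Lemma~\ref{lem:ball} holds, and
$p=\Prob{\Delta>k}=O(\frac{\log k}k)$, uniformly in $r$. Use the code of
Theorem~\ref{th:ach} for this radius, with $A=\{\Delta\le k\}$ and $\delta=1/k$.
Since $\E{J1_A}\le kR(d)+\sqrt{k\mathcal V(d)p}$, it has
$C\,\E{\tau}\le kR(d)+\lambda r+O(\log k)$.

For (a), note that each $\sfd(S^k,Z_m)$ has mean $\bar d=\E{\sfd(\sS,\Zb)}$ and
variance $O(1/k)$. Correct decoding on $A$ contributes at most $d-r/k$ to the
average distortion. Correct decoding on $A^c$, where $W=1$, contributes at most
$\bar dp+O(\sqrt{p/k})$. Decoding errors contribute at most
$\bar d\sum_me^{-\gamma_m}\le\bar d/k$, by the conditional bound
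\eqref{eq:false}. The total is at most $d$ when $r$ is a large enough multiple of
$\log k$.

For (b), take $r=0$. The encoder sees the reproduction through the feedback and
terminates if it is within distortion $d$. This fails with probability
$q\le p+1/k$. In that case the encoder sends the rank $W'$ of
$(\mathsf q(S_1),\ldots,\mathsf q(S_k))$ in order of decreasing probability. It
uses the channel code of Theorem~\ref{th:ach} with $\delta=\frac12$, repeated with
fresh codewords until the decoder is right. Given the source and the past, this
takes $O(1+\log W')$ channel uses on average. Now
$\log W'\le-\sum_i\log P_{\mathsf q(\sS)}(\mathsf q(S_i))$, a sum with mean and
variance $O(k)$. By the Cauchy--Schwarz inequality, the added average delay is
$O(kq+\sqrt{kq})=O(\log k)$.

\textit{Converse:} Take $\psi$ to be the exponent in \eqref{eq:dualk}. Under
either criterion, $\mathbb E[\psi(S^k,\hat S^k)]\ge kR(d)$, so
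Theorem~\ref{th:conv} gives (a). In (b), $\tau$ may depend on the source. Weight
the event $\{\tau=n\}$ in \eqref{eq:com} by $\frac1{(n+1)(n+2)}$ and drop the
indicator after the change of measure. The weights sum to one, so Jensen's
inequality gives $kR(d)\le C\,\E{\tau}+2\log(\E{\tau}+2)$, which implies (b).
\end{proof}

\subsection{Discussion}\label{sec:disc}

\begin{enumerate}
\item The third moment is used only in \eqref{eq:clt}. Lemma~\ref{lem:ball} needs
just a second moment, because a pair with a large gap $|\xi_i-\xi_i'|$ is never
swapped.

\item The coefficient $2$ in Lemma~\ref{lem:ball} is not sharp: the method of
\cite{yz} gives $\frac12$. This matters for third-order results such as
\cite{tan,fan}, but not for \eqref{eq:main}.

\item The error probability reserved for the channel must be
$O(\frac{\log k}k)$, since it multiplies $kR(d)$. The proof in the arXiv version
of \cite{kpv} reserves $1/\sqrt k$. Reserving $1/k$, as above, corrects this.

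\item Assumptions A1--A5 alone do not suffice for guaranteed distortion, although
\cite[Theorem 6]{kpv} lists no covering hypothesis. Let $\sS$ be a fair bit, let
$\sfd(s,z)=s+1\{s\ne z\}$ on $\{0,1\}^2$, and let $d=\frac34$. Then
$d_{\min}=\frac12$, $d_{\max}=1$, and all moments are finite. Yet every
reproduction of the all-ones block has distortion at least $1$, so no
guaranteed-distortion code exists.
\end{enumerate}

\section{Conclusions}

We have reproved the expansion \eqref{eq:intro} for arbitrary source alphabets,
with the same remainder and a weaker moment assumption. Two observations account
for the brevity of the proof:
\begin{enumerate}
\item The delay can be bounded directly by the ball probability and the tilted
information, and these need to be compared only in the mean.
\item When a polynomial factor can be spared, the comparison reduces to rotating
a sign pattern against a sorted list of weights.
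\end{enumerate}

\appendix[The single-letter optimality conditions]

For completeness we verify \eqref{eq:means}--\eqref{eq:dual} by the usual
variational argument \cite{csiszar}. If $R(d)=0$, then $\Zs$ is independent of
$\sS$ and $d\ge d_{\max}$, contrary to A3. On the other hand, $R$ vanishes at the
finite point $\E{\sfd(\sS,\Zb)}>d$. Hence $\lambda>0$.

Fix $z_0$ and $0\le\theta<1$, and let $\nu=(1-\theta)P_{\Zs}+\theta\delta_{z_0}$.
Define $\jmath_\nu$ like $\jmath$, with $\Zb\sim\nu$. It is integrable, since
$-\lambda d\le\jmath_\nu(s)\le\lambda\,\E{\sfd(s,\Zb)}-\log(1-\theta)$ with $\Zb$
as in A5. Let
$K_\nu(dz|s)=e^{\jmath_\nu(s)+\lambda(d-\sfd(s,z))}\nu(dz)$. For every kernel
$P_{\mathsf Z|\sS}$,
\begin{align}
R(d)&\le D(P_{\mathsf Z|\sS}\|\nu|P_{\sS})+\lambda\left(\E{\sfd(\sS,\mathsf Z)}-d\right)
\label{eq:var}\\
&=\E{\jmath_\nu(\sS)}+D(P_{\mathsf Z|\sS}\|K_\nu|P_{\sS}).
\end{align}
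The inequality follows from the supporting line and
$I(\sS;\mathsf Z)\le D(P_{\mathsf Z|\sS}\|\nu|P_{\sS})$.

Choosing $P_{\mathsf Z|\sS}=K_\nu$ shows that $\E{\jmath_\nu(\sS)}\ge R(d)$.
Choosing $\theta=0$ and the optimal test channel makes the right side of
\eqref{eq:var} at most $R(d)$. Equality must then hold throughout, which gives
\eqref{eq:means} and \eqref{eq:density}. Finally,
$\E{\jmath(\sS)-\jmath_\nu(\sS)}\le0$ reads
\begin{equation}
\E{\log\left(1-\theta+\theta e^{\jmath(\sS)+\lambda(d-\sfd(\sS,z_0))}\right)}\le0.
\end{equation}
Divide by $\theta$ and let $\theta\downarrow0$. Fatou's lemma gives
\eqref{eq:dual}.

\begin{thebibliography}{99}

\bibitem{shannon}
C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans.
Inf. Theory}, vol.~2, no.~3, 1956.

\bibitem{burnashev}
M.~V. Burnashev, ``Data transmission over a discrete channel with feedback.
Random transmission time,'' \emph{Probl. Inf. Transm.}, vol.~12, no.~4, 1976.

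\bibitem{ppv}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Feedback in the non-asymptotic
regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.

\bibitem{yavas}
R.~C. Yavas, ``A tight second-order converse bound for variable-length feedback
codes,'' arXiv:2609.11368, 2026.

\bibitem{kpv}
V.~Kostina, Y.~Polyanskiy, and S.~Verd\'u, ``Joint source-channel coding with
feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~6, 2017;
arXiv:1501.07640.

\bibitem{varrate}
V.~Kostina, Y.~Polyanskiy, and S.~Verd\'u, ``Variable-length compression allowing
errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~8, 2015; arXiv:1402.0608.

\bibitem{yz}
E.-h. Yang and Z.~Zhang, ``On the redundancy of lossy source coding with abstract
alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~4, 1999.

\bibitem{kv}
V.~Kostina and S.~Verd\'u, ``Fixed-length lossy compression in the finite
blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~6, 2012.

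\bibitem{tasci}
E.~Ta\c{s}\c{c}\i{} and V.~Kostina, ``Dispersion of Gaussian sources with
memory,'' arXiv:2602.09176, 2026.

\bibitem{tan}
V.~Y.~F. Tan, ``Third-order asymptotics for fixed-length lossy compression of
discrete memoryless sources,'' arXiv:2611.13573, 2026.

\bibitem{fan}
Y.~Fan, ``Exact redundancy under average and almost-sure distortion
constraints,'' arXiv:2611.19729, 2026.

\bibitem{sfrl}
C.~T. Li and A.~El~Gamal, ``Strong functional representation lemma and
applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64,
no.~11, 2018.

\bibitem{agkw}
M.~Aizenman, F.~Germinet, A.~Klein, and S.~Warzel, ``On Bernoulli decompositions
for random variables, concentration bounds, and spectral localization,''
\emph{Probab. Theory Related Fields}, vol.~143, 2009; arXiv:0707.0095.

\bibitem{sw}
Z.~Szewczak and M.~Weber, ``Classical and almost sure local limit theorems,''
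arXiv:2208.02700, 2022.

\bibitem{katona}
G.~O.~H. Katona, ``A simple proof of the Erd\H{o}s--Chao Ko--Rado theorem,''
\emph{J. Combin. Theory Ser. B}, vol.~13, 1972.

\bibitem{knuth}
D.~E. Knuth, ``Efficient balanced codes,'' \emph{IEEE Trans. Inf. Theory},
vol.~32, no.~1, 1986.

\bibitem{gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley,
1968.

\bibitem{kontoyiannis}
I.~Kontoyiannis, ``Pointwise redundancy in lossy data compression and universal
lossy data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~1, 2000.

\bibitem{ct}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed.
Wiley, 2006.

\bibitem{csiszar}
I.~Csisz\'ar, ``On an extremum problem of information theory,'' \emph{Studia Sci.
Math. Hungar.}, vol.~9, 1974.

\bibitem{goldstein}
L.~Goldstein, ``Bounds on the constant in the mean central limit theorem,''
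\emph{Ann. Probab.}, vol.~38, no.~4, 2010; arXiv:0906.5145.

\end{thebibliography}
\end{document}
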